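\documentclass[12pt,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\tp}{\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ptr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\act}{\triangleright}

\begin{document}
\title{Method of diagonal functionals in equivariant quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
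\maketitle

\begin{abstract}
Let $O$ be a semisimple orbit of $GL(n,\C)$ in $\End(\C^n)$. For symmetric and
certain bisymmetric $O$, Donin and Mudrov used characters of the reflection
equation algebra to quantize $O$ by explicit relations. We give a short proof of
their theorem, including its two-parameter form and the quantization of the
Kirillov-Kostant-Souriau bracket. The character is replaced by a linear
functional, which is available for every diagonal matrix. Flatness then reduces
to the Cayley-Hamilton identity for a triangular matrix. The proof requires no
solutions of the numerical reflection equation and no Verma modules, and it
applies to all semisimple orbits at once.
\end{abstract}

\section{Introduction.}
Let $G=GL(n,\C)$ and $\g=gl(n,\C)$. The orbit $O$ of a diagonalizable matrix is
cut out of $\End(\C^n)$ by the minimal polynomial and the traces of powers.
Equations of the same shape can be imposed on the generating matrix $L$ of the
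reflection equation (RE) algebra $\La_R$. The quotient is a $\U_h(\g)$-module
algebra by construction. The difficulty is to choose the values of the quantum
traces so that it is flat over $\C[[h]]$, and to prove that it is.

The main result of Donin and Mudrov in \cite{DM} solves this problem for the
symmetric orbits, with eigenvalues $\la,\mu$, and for the bisymmetric orbits with
eigenvalues $\la,\mu,0$. For a symmetric orbit with multiplicities $l,m$, the
relations are
$$
(L-\la)(L-\mu)=0,\qquad \Tr_q(L)=\la\hat l+\mu\hat m .
$$
In this case there is also a two-parameter version, whose limit $h\to0$ quantizes
the Kirillov-Kostant-Souriau (KKS) bracket. These statements are Theorems 4.9,
4.10, 4.16 and Corollary 4.17 of \cite{DM}. We prove all four.

Two approaches are known. The one of \cite{DM}, which develops \cite{DM1}, maps
$\La_R$ to the dual Hopf algebra $\U_h^*(\g)$ by means of a character. It draws on
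the flatness of $\La_R$, on twisting, and on the solutions to the numerical RE
listed in \cite{M1}. The approach of \cite{DM2} covers all semisimple orbits. It
starts from the quantization of orbits in generalized Verma modules and finds the
traces through the center of $\La_R$ and the quantum Newton identities. Later work
on other classical groups also uses highest weight modules or characters,
\cite{M2,AM}.

Our starting point is that multiplicativity of a character is irrelevant to
flatness. Any \emph{linear} functional will do, if it deforms the evaluation at a
point of $O$ and vanishes on the ideal. Characters are scarce, but every diagonal
matrix $a$ gives a linear functional on $\La_R$ by a one-line formula. On this
functional, multiplication by $L$ becomes a triangular operator $M$ on diagonal
matrices. For a suitable block-scalar $a$, the minimal polynomial of $O$ is the
characteristic polynomial of $M$ on block-scalar matrices. This proves flatness
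and computes the traces in one step. The two-parameter theorem follows by
restriction to a family of curves in the parameter plane.

Beyond the definitions, the argument uses the braid and Hecke relations, two
partial trace identities, and the Jacobian criterion. It does not assume that
$\La_R$ is flat. The number of eigenvalues plays no role, so we also recover the
quantization of all semisimple orbits from \cite{DM2}.

Several ingredients are borrowed. Our flatness criterion combines the orbit map of
\cite{DM} with the deformation argument of \cite[Lemma 3.2]{DM2}. The shift
relating the one- and two-parameter algebras is also taken from \cite{DM}. The
matrices $L_{[i]}$ are those of \cite{IOP}. Passing to their products is the
matrix form of Majid's transmutation between the FRT and RE algebras, \cite{Mj},
under which our functionals correspond to the diagonal characters of the FRT
algebra. They play the part of the highest weight vector on which minimal
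polynomials are tested in \cite{O,DM3}, and $M$ is a q-analog of the
Perelomov-Popov matrix, \cite{PP}. Our contribution is the direct derivation of
flatness from these functionals.

Section \ref{sP} fixes notation. Section \ref{sF} contains the criterion and the
construction of the functionals. The quantization theorems are proved in
Subsections \ref{ssC}--\ref{ssKKS}. Subsection \ref{ssE} is a complement on which
those proofs do not depend. It recovers the realization of the quantized symmetric
and bisymmetric orbits as subalgebras in $\U^*_h(\g)$.

\section{Preliminaries.}
\label{sP}
\subsection{Quantum group and quantum trace.}
Put $q=e^h$, $\omega=q-q^{-1}$, and $\hat m=\frac{1-q^{-2m}}{1-q^{-2}}$. Let
$V=\C^n[[h]]$, let $e_{ij}$ be the matrix units, and let $P$ be the flip of
$V\tp V$. For a matrix $Y$ we write $Y_1=Y\tp1$ and $Y_2=1\tp Y$. The standard
braid matrix is
\begin{equation}
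\label{S}
S=\sum_{i\ne j}e_{ij}\tp e_{ji}+\sum_{i,j}s_{ij}\,e_{ii}\tp e_{jj},
\qquad
s_{ij}=\begin{cases}\omega,&i<j,\\ q,&i=j,\\ 0,&i>j.\end{cases}
\end{equation}
It equals $P$ modulo $h$ and commutes with $a\tp a$ for every diagonal $a$. The
quantum trace is $\Tr_q(Y)=\sum_i d_iY_{ii}$, where $d_i=q^{-2i+2}$.

Let $\U_h(\g)$ be the Drinfeld-Jimbo quantum group, with coproduct
$x\mapsto x_{(1)}\tp x_{(2)}$, antipode $\gm$, and vector representation $\rho$ on
$V$. We need the following standard facts, \cite{J,FRT}. The matrix $S$ satisfies
the braid relation and the Hecke condition $S^2=\omega S+1$, and it commutes with
the action of $\U_h(\g)$ on $V\tp V$. The functional $\Tr_q$ is invariant under
the action $Y\mapsto\rho(\gm(x_{(1)}))Y\rho(x_{(2)})$.

We write $\ptr$ for $\Tr_q$ applied to the leftmost factor of a tensor product.

\begin{lemma}
\label{ptr}
If $y$ is diagonal with entries $y_i$, then $\ptr\bigl((y\tp1)S\bigr)$ is diagonal
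with entries
\begin{equation}
\label{trS}
q\Bigl(d_jy_j+\sum_{i<j}(d_i-d_{i+1})y_i\Bigr),\qquad j=1,\ldots,n.
\end{equation}
In particular, $\ptr(S)=q$. For a matrix $Y$ over any $\C[[h]]$-algebra,
\begin{equation}
\label{trSYS}
\ptr(SY_2S^{-1})=\ptr(S^{-1}Y_2S)=\Tr_q(Y)\cdot1 .
\end{equation}
\end{lemma}
\begin{proof}
Formula (\ref{trS}) is read off from (\ref{S}), as $\omega d_i=q(d_i-d_{i+1})$.
Also by (\ref{S}),
$$
\ptr\bigl(S(1\tp e_{kl})S\bigr)
=\delta_{kl}d_k\sum_{j\ne k}e_{jj}+\Bigl(\sum_id_is_{ik}s_{il}\Bigr)e_{kl}
=\delta_{kl}d_k\cdot 1+q\omega\,e_{kl}.
$$
Substituting $S^{-1}=S-\omega$ for either copy of $S$ cancels the last term.
\end{proof}

\subsection{RE algebra and its quotients.}
\label{ssRE}
Let $\A(O)$ be the algebra of polynomial functions on an orbit $O$. An
\emph{equivariant quantization} of $O$ is a $\U_h(\g)$-module algebra that is
isomorphic to $\A(O)[[h]]$ as a $\C[[h]]$-module and reduces modulo $h$ to the
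$\U(\g)$-module algebra $\A(O)$. Quantizations over $\C[[h,t]]$ and $\C[[t]]$ are
defined in the same way. Algebras are completed, and ideals are closed, in the
adic topology of the parameters.

Let $\F=\C\langle L_{ij}\rangle[[h]]$ be the free algebra on the entries of an
$n\times n$ matrix $L$, and let $\F_d$ be the $\C[[h]]$-span of the words of length
$d$. The RE algebra $\La_R$ is the quotient of $\F$ by the entries of
$$
Z=SL_2SL_2-L_2SL_2S .
$$
The rule $x\act L=\rho(\gm(x_{(1)}))L\rho(x_{(2)})$ makes $\F$ a
$\U_h(\g)$-module algebra. Matrices over $\F$ that transform by this rule form an
algebra, so every polynomial $p(L)$ is among them. The same rule, with $V\tp V$ in
place of $V$, holds for $S$ and $L_2$, hence for $Z$ and $[L_2,S]$. The entries of
any such matrix span a submodule, and the elements $\Tr_q(L^j)$ are invariant.
Consequently, all relations imposed in this paper generate invariant ideals.

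\section{Linear functionals and quantization on orbits.}
\label{sF}
\subsection{General criterion of flatness.}
In this subsection $G$ may be any connected complex algebraic group, $\U_h(\g)$
any quantization of $\U(\g)$, and $O$ any orbit in an affine right $G$-variety.

\begin{propn}
\label{crit}
Let $\B$ be an $h$-adically complete and separated $\U_h(\g)$-module with
$\B/h\B=\A(O)$ as a $\U(\g)$-module. Suppose a $\C[[h]]$-linear functional
$\chi\colon\B\to\C[[h]]$ reduces modulo $h$ to the evaluation at a point $A\in O$.
Then $\B\simeq\A(O)[[h]]$ as a $\C[[h]]$-module. Moreover, for every $b\ne0$ in
$\B$ there is $x\in\U_h(\g)$ with $\chi(x\act b)\ne0$.
\end{propn}
\begin{proof}
Let $b\in\B$ have a non-zero image $f\in\A(O)$. The function $g\mapsto f(Ag)$ is
analytic and non-zero on the connected group $G$, so one of its derivatives at the
identity, possibly of order zero, does not vanish. This means that $\chi(x\act b)$
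is invertible in $\C[[h]]$ for some $x\in\U_h(\g)$. Then $\chi(x\act h^db)\ne0$
for all $d\geq 0$. Every non-zero element of $\B$ has the form $h^db$ with such a
$b$, because $\B$ is separated. This proves the last assertion and shows that $\B$
has no torsion. By completeness, any linear section $\A(O)\to\B$ extends to an
isomorphism $\A(O)[[h]]\to\B$.
\end{proof}

\subsection{Diagonal functionals on the algebra $\La_R$.}
\label{ssD}
We return to $G=GL(n,\C)$. In this subsection the factors of $V^{\tp d}$ are
numbered \emph{from right to left}, and a matrix $Y$ on $V^{\tp d}$ is identified
with $1\tp Y$ on $V^{\tp(d+1)}$. Let $S_i$ be $S$ acting in the adjacent factors
$i+1$ and $i$. Put
$$
L_{[1]}=L,\qquad L_{[i+1]}=S_iL_{[i]}S_i^{-1},\qquad
\Pi_d=L_{[1]}L_{[2]}\cdots L_{[d]},\qquad \Pi_0=1 .
$$
If every $S_i$ is replaced by the flip, $L_{[i]}$ becomes $L$ placed in the $i$-th
factor, and the entries of $\Pi_d$ become the words of length $d$. So the entries
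of $\Pi_d$ are obtained from the words by a square matrix over $\C[[h]]$ that is
the identity modulo $h$. They therefore form a basis of $\F_d$. The same reasoning
gives a more general statement.
\begin{itemize}
\item[$(*)$] Let $Y$ be a product in which given matrices $Y^1,\ldots,Y^r$ over
$\F$ occur once each, in this order, all other factors being $S_i^{\pm1}$. Suppose
that replacing the $S_i$ by flips yields the product of $Y^1,\ldots,Y^r$ placed in
complementary groups of tensor factors. Then the entries of $Y$ have the same
$\C[[h]]$-span as the products $y^1\cdots y^r$, where $y^s$ is an entry of $Y^s$.
\end{itemize}

\begin{definition}
Let $a$ be a diagonal matrix over $\C[[h]]$. Its \emph{diagonal functional} is the
continuous linear map $\chi\colon\F\to\C[[h]]$ defined entrywise by
$$
\chi(\Pi_d)=a^{\tp d},\qquad d\geq0 .
$$
\end{definition}
\noindent
Modulo $h$, it is the evaluation at the point $a|_{h=0}$.

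\begin{lemma}
\label{descends}
The functional $\chi$ descends to $\La_R$.
\end{lemma}
\begin{proof}
The matrix $S_i$ commutes with $L_{[j]}$ for $j<i$, as they act in different
factors. By the braid relation it then commutes with
$L_{[i+2]}=S_{i+1}S_iL_{[i]}(S_{i+1}S_i)^{-1}$, and so with all $L_{[j]}$,
$j\geq i+2$. Conjugation by $S_iS_{i+1}$ takes $S_i$ to $S_{i+1}$ and $L_{[i]}$ to
$L_{[i+1]}$, hence also $L_{[i+1]}$ to $L_{[i+2]}$. Since
$[S_1,L_{[1]}L_{[2]}]=ZS_1^{-1}$, we get, for $1\leq i<d$,
$$
[S_i,\Pi_d]=L_{[1]}\cdots L_{[i-1]}\;\beta\,(ZS_1^{-1})\,\beta^{-1}\;
L_{[i+2]}\cdots L_{[d]},\qquad \beta=(S_{i-1}S_i)\cdots(S_1S_2).
$$
By $(*)$, the entries of this matrix span $\F_{i-1}\,\mathcal Z\,\F_{d-i-1}$, where
$\mathcal Z$ is the span of the entries of $Z$. It remains to note that
$\chi([S_i,\Pi_d])=[S_i,a^{\tp d}]=0$.
\end{proof}

Define an operator $M$ on diagonal matrices by
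\begin{equation}
\label{M}
M(y)=q^{-1}a\,\ptr\bigl((y\tp1)S\bigr).
\end{equation}

\begin{propn}
\label{kills}
Let $p$ be a polynomial such that $p(M)$ annihilates the unit matrix $1$. Then
$\chi$ vanishes on the two-sided ideal in $\La_R$ generated by the entries of
$p(L)$ and by the elements $\Tr_q(L^j)-\Tr_q(M^j1)$, $j\geq1$.
\end{propn}
\begin{proof}
We claim that
\begin{equation}
\label{powers}
\chi\bigl(\Pi_d\,L_{[d+1]}^{\,j}\bigr)=(M^j1)\tp a^{\tp d}
\qquad\mbox{for all } d,j\geq0 .
\end{equation}
For $j=0$ this is the definition of $\chi$. Because $\ptr(S)=q$, we have
$$
q\,\Pi_d\,L_{[d+1]}^{\,j+1}
=\ptr\bigl(\Pi_d\,L_{[d+1]}\,S_{d+1}\,L_{[d+1]}^{\,j}\bigr)
=\ptr\bigl(\Pi_{d+1}\,L_{[d+2]}^{\,j}\,S_{d+1}\bigr).
$$
By induction on $j$, the value of $\chi$ on the right-hand side is
$\ptr\bigl((M^j1\tp a)S\bigr)\tp a^{\tp d}=q\,(M^{j+1}1)\tp a^{\tp d}$. This proves
(\ref{powers}).

It follows that $\chi\bigl(\Pi_d\,p(L_{[d+1]})\bigr)=0$. Further,
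$\ptr(L_{[d+1]}^{\,j})=\Tr_q(L^j)$ by repeated use of (\ref{trSYS}). Applying
$\ptr$ to (\ref{powers}) thus gives
$\chi\bigl(\Pi_d\,\Tr_q(L^j)\bigr)=\chi(\Pi_d)\,\Tr_q(M^j1)$. In view of $(*)$,
the functional $\chi$ vanishes on the \emph{left} ideal generated by the listed
elements.

This left ideal is two-sided. Indeed, in $\La_R$ the matrix $L_2=1\tp L$ commutes
with $SL_2S$, so for every polynomial $f$
$$
S^{-1}f(L_2)S\,L_2=L_2\,Sf(L_2)S^{-1}.
$$
Applying $\ptr$ and (\ref{trSYS}) shows that $\Tr_qf(L)$ is central. For $f=p$,
the entries on the right lie in our left ideal, while those on the left span all
the products $p(L)_{ij}L_{kl}$, by $(*)$ applied to $p(L_{[1]})L_{[2]}$.
\end{proof}

\section{Quantization of $GL(n,\C)$-orbits.}
Fix pairwise distinct $\la_1,\ldots,\la_k\in\C$ and positive integers
$n_1,\ldots,n_k$ with sum $n$. Put $N_s=n_1+\ldots+n_{s-1}$, and let $P_s$ be the
diagonal projector onto the coordinates $N_s<j\leq N_s+n_s$. Let $O$ be the orbit
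of $A=\sum_s\la_sP_s$, and let $p(x)=\prod_s(x-\la_s)$. We denote by $X$ the
matrix of coordinate functions on $\End(\C^n)$.

\subsection{Classical ideals and Poisson structures.}
\label{ssC}
Both facts in this subsection are well known.

\begin{lemma}
\label{ideal}
The ideal of $O$ is generated by the entries of $p(X)$ and by
$\Tr(X^j)-\sum_sn_s\la_s^j$, $1\leq j<k$.
\end{lemma}
\begin{proof}
A matrix annihilated by $p$ is diagonalizable. The traces of its powers
$0,\ldots,k-1$ determine the multiplicities through a Vandermonde system. So the
zero set is $O$, and we must show that the zero scheme is reduced. A tangent
vector $Y$ at $A$ satisfies $0=P_s\,dp_A(Y)P_s=p'(\la_s)P_sYP_s$ for all $s$. Hence
the tangent space has dimension at most $n^2-\sum_s n_s^2=\dim O$. The scheme is
therefore smooth at $A$ and, by $G$-invariance, everywhere.
\end{proof}

The two-parameter RE algebra $\La_{h,t}$ is generated over $\C[[h,t]]$ by the
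entries of a matrix $E$ subject to
\begin{equation}
\label{ere}
SE_2SE_2-E_2SE_2S=qt\,[E_2,S].
\end{equation}
At $t=0$ it is $\La_R$. Let $r=\sum_{i<j}(e_{ji}\tp e_{ij}-e_{ij}\tp e_{ji})$, and
let $r_O$ be the bivector field that $r$ generates on $O$ through the action
$\xi\act X=[X,\xi]$, $\xi\in\g$.

\begin{lemma}
\label{poisson}
Suppose a quotient of $\La_{h,t}$ is a quantization of $O$ in which $E$ deforms
$X$. Its Poisson bracket along $t$ is the KKS bracket $\{X_1,X_2\}=[X_2,P]$. Its
bracket along $h$ is $r_O+f$, where $f$ is the $G$-invariant bivector field whose
value at $A$ is generated by
\begin{equation}
\label{f}
\sum_{A_{ii}\ne A_{jj}}\frac{A_{ii}+A_{jj}}{A_{ii}-A_{jj}}\;e_{ij}\tp e_{ji}.
\end{equation}
The latter statement also holds for quotients of $\La_R$.
\end{lemma}
\begin{proof}
By (\ref{S}), $PS=1+h(P+r)+O(h^2)$. Modulo $(h,t)^2$, relation (\ref{ere}) then
reads
$$
[E_1,E_2]=h\bigl([X_1,[X_2,r]]+(X_2^2-X_1^2)P\bigr)+t\,[X_2,P].
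$$
The double commutator is $r_O$. The next term is invariant and equals
$\sum(A_{jj}^2-A_{ii}^2)e_{ij}\tp e_{ji}$ at $A$. Comparison with
$[A_1,[A_2,e_{ij}\tp e_{ji}]]=-(A_{ii}-A_{jj})^2e_{ij}\tp e_{ji}$ gives (\ref{f}).
\end{proof}

\subsection{Quantization of semisimple orbits.}
Put $u_s=q^{2N_s}P_s$, so that $\Tr_q(u_s)=\hat n_s$ and $1=\sum_sq^{-2N_s}u_s$.
On the span of $u_1,\ldots,u_k$ define a triangular operator $M_t$, and define
scalars $\theta_j(t)$, by
\begin{equation}
\label{Mt}
M_t(u_r)=\la_ru_r+\hat n_r\sum_{s>r}\bigl((1-q^{-2})\la_s+t\bigr)u_s,
\qquad
\theta_j(t)=\Tr_q(M_t^{\,j}1).
\end{equation}
At $h=t=0$ we have $\theta_j=\sum_sn_s\la_s^j$.

\begin{thm}
\label{one}
The quotient $\A_h(O)$ of $\La_R$ by the relations
$$
p(L)=0,\qquad \Tr_q(L^j)=\theta_j(0),\quad 1\leq j<k,
$$
is a $\U_h(\g)$-equivariant quantization of $O$ with the Poisson bracket $r_O+f$.
\end{thm}
\begin{proof}
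By Subsection \ref{ssRE} and Lemma \ref{ideal}, $\A_h(O)$ is a $\U_h(\g)$-module
algebra with classical limit $\A(O)$. Let $\chi$ be the diagonal functional of
$a=\sum_s\la_su_s$. Modulo $h$, it is the evaluation at $A$.

For $y=u_r$, the expression in parentheses in (\ref{trS}) is $0$ when $j$ precedes
the $r$-th block. It telescopes to $1$ when $j$ lies in that block, and it is
$(1-q^{-2})\hat n_r$ when $j$ follows it. So the operator (\ref{M}) preserves the
span of the $u_s$ and acts there as $M_0$. The characteristic polynomial of $M_0$
is $p$, whence $p(M)1=0$. By Proposition \ref{kills}, $\chi$ descends to
$\A_h(O)$. Proposition \ref{crit} gives flatness, and Lemma \ref{poisson} gives
the bracket.
\end{proof}

Since $\sum_{r<s}q^{-2N_r}\hat n_r=\hat N_s$, formula (\ref{Mt}) yields
\begin{equation}
\label{M1}
M_t1=\sum_s(\la_s+t\hat N_s)u_s .
\end{equation}

\begin{corollary}[{\cite[Theorems 4.9 and 4.10]{DM}}]
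\label{symbisym}
Let $\la\ne\mu$ be complex numbers and $l,m$ positive integers.
\begin{enumerate}
\item If $l+m=n$, the quotient of $\La_R$ by
$$
(L-\la)(L-\mu)=0,\qquad \Tr_q(L)=\la\hat l+\mu\hat m
$$
is an equivariant quantization of the orbit with eigenvalues $\la,\mu$ of
multiplicities $l,m$.
\item If $l+m<n$ and $\la\mu\ne0$, the quotient of $\La_R$ by
\begin{gather*}
L(L-\la)(L-\mu)=0,\qquad \Tr_q(L)=\la\hat l+\mu\hat m,\\
\Tr_q(L^2)=(\la+\mu)(\la\hat l+\mu\hat m)-\la\mu\,\widehat{l+m}
\end{gather*}
is an equivariant quantization of the orbit with eigenvalues $\la,\mu,0$ of
multiplicities $l,m,n-l-m$.
\end{enumerate}
The Poisson bracket is $r_O+f$. The coefficient of
$e_{ij}\tp e_{ji}-e_{ji}\tp e_{ij}$ in $f$ is $\frac{\la+\mu}{\la-\mu}$ when
$(A_{ii},A_{jj})=(\la,\mu)$. In the second case it is $1$ when $(A_{ii},A_{jj})$
is $(\la,0)$ or $(\mu,0)$.
\end{corollary}
\begin{proof}
Order the eigenvalues as listed. By (\ref{M1}), $M_01=\la u_1+\mu u_2$, which
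gives $\theta_1(0)$. In the second case,
$M_0^21=\la^2u_1+\bigl(\mu^2+(1-q^{-2})\hat l\la\mu\bigr)u_2$. This gives
$\theta_2(0)$, because $(1-q^{-2})\hat l\hat m=\hat l+\hat m-\widehat{l+m}$.
\end{proof}
\noindent
Formula (\ref{f}) holds at every diagonal point of $O$. It thus covers the three
orderings of blocks that are distinguished in \cite[Theorem 4.10]{DM}.

\subsection{Two-parameter family and the Kirillov-Kostant-Souriau bracket.}
\label{ssKKS}
The shift $L=E+t/(1-q^{-2})$ converts the RE into (\ref{ere}). It has a pole at
$h=0$, so it does not transport flatness by itself. We use it along the curves
$t=c(1-q^{-2})$, $c\in\C$, on which the pole disappears.

\begin{thm}
\label{two}
The quotient $\A_{h,t}(O)$ of $\La_{h,t}$ by the relations
$$
p(E)=0,\qquad \Tr_q(E^j)=\theta_j(t),\quad 1\leq j<k,
$$
is a two-parameter $\U_h(\g)$-equivariant quantization of $O$, with the brackets
of Lemma \ref{poisson}. For a symmetric orbit the relations are those of
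{\rm\cite[Theorem 4.16]{DM}}:
$$
(E-\la_1)(E-\la_2)=0,\qquad
\Tr_q(E)=\hat n_1\la_1+\hat n_2\la_2+t\,\hat n_1\hat n_2 .
$$
\end{thm}
\begin{proof}
The last formula follows from (\ref{M1}). As before, $\A_{h,t}(O)$ is a module
algebra with classical limit $\A(O)$. A linear section of the projection onto
$\A(O)$ extends to a $\C[[h,t]]$-linear map
$\sigma\colon\A(O)[[h,t]]\to\A_{h,t}(O)$, which is onto by completeness. We show
that it is injective.

For $c\in\C$, the substitution $t\mapsto c(1-q^{-2})$, $E\mapsto L-c$ defines a
continuous homomorphism
$$
\pi_c\colon\A_{h,t}(O)\to\A_h(O+c).
$$
Indeed, by the Hecke condition it takes both sides of (\ref{ere}) to
$c\,\omega[L_2,S]$. It respects the other relations because, by (\ref{Mt}), it
turns $M_t+c$ into the operator $M_0$ for the eigenvalues $\la_s+c$. The
restriction of $\pi_c\sigma$ to $\A(O)[[h]]$ is an isomorphism modulo $h$. Its
target has no torsion by Theorem \ref{one}, so this restriction is injective.

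Suppose $\sigma(g)=0$ for a non-zero series $g(h,t)$, and let $g_d$ be its lowest
non-zero homogeneous part in $h,t$. Applying $\pi_c$, we get
$g\bigl(h,c(1-q^{-2})\bigr)=0$. The coefficient of $h^d$ in this series is
$g_d(1,2c)$. It vanishes for all $c\in\C$, so $g_d=0$, a contradiction.
\end{proof}

At $h=0$, relation (\ref{ere}) becomes $[E_1,E_2]=t[E_2,P]$. It defines the
enveloping algebra of $\g[t]$ with the Lie bracket multiplied by $t$. Setting
$h=0$ in Theorem \ref{two}, we obtain the following.

\begin{corollary}[{\cite[Corollary 4.17]{DM}}]
Let $O$ be a symmetric orbit. The quotient of this enveloping algebra by
$$
(E-\la_1)(E-\la_2)=0,\qquad \Tr(E)=n_1\la_1+n_2\la_2+t\,n_1n_2
$$
is a $\U(\g)$-equivariant quantization of the KKS bracket on $O$.
\end{corollary}
\noindent
Flatness refers here to the $t$-adic completion, as in \cite{DM2,DM3}. The
uncompleted quotient $Q$ has no $t$-torsion either. Since $Q$ is Noetherian, some
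power $t^N$ annihilates all its $t$-torsion. A $t$-torsion element vanishes in the
completion, so it equals $t^Nz$ for some $z\in Q$. Then $z$ is $t$-torsion too,
and $t^Nz=0$.

\subsection{Realization in $\U^*_h(\g)$.}
\label{ssE}
The theorems are now proved. The construction of \cite{DM} has one more feature:
it embeds the algebras of Corollary \ref{symbisym} in the completed dual Hopf
algebra $\U_h^*(\g)$. A character is unavoidable for this, since the counit
restricts to one. We check the required character directly, without the
classification.

Let $v_i$ be the standard basis of $V$. Take $l\geq m$ with $N=l+m\leq n$, and put
$i'=N+1-i$. For $\la,\mu\in\C[[h]]$ define
$$
Kv_i=\begin{cases}
(\la+\mu)v_i-\la\mu\,v_{i'},& i\leq m,\\
\la v_i,& m<i\leq l,\\
v_{i'},& l<i\leq N,\\
0,& i>N.
\end{cases}
$$
This matrix is known, \cite{KSS,NDS,M1}. For $N=n$ it underlies the action of the
type B Hecke algebra on tensor space, \cite{SW}. On the span $W$ of
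$v_1,\ldots,v_N$ it satisfies $(K-\la)(K-\mu)=0$, with multiplicities $l,m$.

\begin{lemma}
\label{K}
The operator $Z_K=SK_2SK_2-K_2SK_2S$ is zero.
\end{lemma}
\begin{proof}
The quadratic equations for $S$ and $K$ give
$$
SZ_K+Z_KS=[S^2,K_2SK_2]=\omega Z_K,\qquad
K_2Z_K+Z_KK_2=[SK_2S,K_2^2]=(\la+\mu)Z_K,
$$
the second one on $W\tp W$. So $\ker Z_K$ is stable under $S$, and its
intersection with $W\tp W$ is stable under $K_2$. Write $v_{i,j}=v_i\tp v_j$, and
note that $Sv_{i,j}=q^{\delta_{ij}}v_{j,i}$ for $i\geq j$. We check that
$Z_Kv_{i,j}=0$ for $i\geq j$ in three cases.

If $i>N$, both terms of $Z_K$ annihilate $v_{i,j}$. If $l\geq i\geq j>m$, both act
on it as $\la^2S^2$. If $N\geq i>l$ and $j>m$, write $Kv_j=\kappa v_b$, where
$(\kappa,b)$ is $(\la,j)$ or $(1,j')$. Then $i>b$, $j>i'$, and $b\geq i'$, with
equality exactly when $i=j$. Both terms therefore send $v_{i,j}$ to
$\kappa q^{\delta_{ij}}v_{i',b}$.

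By $S$-stability, the kernel contains all $v_{i,j}$ with $\max(i,j)>N$. It also
contains $W'\tp W'$, where $W'$ is spanned by $v_{m+1},\ldots,v_N$. Since
$W=W'+KW'$, applying $K_2$, $S$, $K_2$ in turn gives $W'\tp W$, $W\tp W'$, and
$W\tp W$.
\end{proof}

\begin{propn}
The algebras of Corollary \ref{symbisym} embed equivariantly in $\U^*_h(\g)$ via
$L\mapsto\gm(T)KT$, where $T$ is the matrix of coefficients of $\rho$.
\end{propn}
\begin{proof}
The relations are symmetric in $(l,\la)$ and $(m,\mu)$, so we may assume
$l\geq m$. The matrix $K$ lies on $O$. Its diagonal gives
$\Tr_q(K)=\la\hat l+\mu\hat m$, and the quadratic equation on $W$ gives the
remaining relations of Corollary \ref{symbisym}. By Lemma \ref{K}, $L\mapsto K$
defines a character $\chi$ of $\A_h(O)$. The formula
$\varphi(b)(x)=\chi(x\act b)$ defines an equivariant algebra homomorphism with
$\varphi(L)=\gm(T)KT$. It is injective by Proposition \ref{crit}.
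\end{proof}

\begin{remark}
The same argument works in the generality of Proposition \ref{crit}. Let $\chi$ be
a character of an equivariantly quantized affine $G$-variety, deforming a point of
an orbit $O$. Then the image of $\varphi$, as a quotient algebra, quantizes $O$ if
and only if $\chi$ vanishes on an invariant ideal whose classical limit is the
ideal of $O$. For necessity, take $\ker\varphi$.

This criterion replaces \cite[Theorem 3.7]{DM}, which assumes instead that the RE
matrix has the form $A_h=A\triangleleft u$ with $u\in\U(\g)[[h]]$ invertible. If
$\triangleleft$ is the adjoint action, that assumption is too weak. Take $n=3$,
$A=e_{11}$, and $u=1+h(e_{12}-e_{21})$. Then $A_h=e_{11}+h(e_{12}+e_{21})$ solves
the RE, being conjugate by $\mathrm{diag}(1,h,1)$ to the matrix $K$ with $l=m=1$,
$\la+\mu=1$, $\la\mu=-h^2$. The matrices $1,A_h,A_h^2$ are linearly independent.
So $\varphi(L)$ and $\varphi(L^2)$ contribute two independent copies of the
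adjoint module of $sl(3,\C)$ to the image. The polynomial algebra on the orbit of
$e_{11}$ contains only one copy.
\end{remark}

\section{Conclusion.}
The flatness of a quantized orbit and the values of its quantum traces both come
from the formula $\chi(\Pi_d)=a^{\tp d}$. Characters are needed only to realize
the orbit inside $\U^*_h(\g)$. This is why the restriction on the number of
eigenvalues in \cite{DM} does not appear in Theorems \ref{one} and \ref{two}. We
have not treated the quantized bundle map or the remark on nilpotent orbits in
\cite{DM}, which are separate from the theorems proved here.

\begin{thebibliography}{DM3}
\bibitem[AM]{AM} D. Algethami, A. Mudrov, \emph{Quantum symmetric conjugacy classes
of non-exceptional groups}, arXiv:2305.05063.

\bibitem[DM]{DM} J. Donin, A. Mudrov, \emph{Method of quantum characters in
equivariant quantization}, Commun. Math. Phys. {\bf 234} (2003);
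arXiv:math/0204298. Statement numbers refer to the arXiv text.

\bibitem[DM1]{DM1} J. Donin, A. Mudrov, \emph{$\U_q(sl(n))$-invariant quantization
of symmetric coadjoint orbits via reflection equation algebra},
arXiv:math/0108112.

\bibitem[DM2]{DM2} J. Donin, A. Mudrov, \emph{Explicit equivariant quantization on
coadjoint orbits of $GL(n,\C)$}, Lett. Math. Phys. {\bf 62} (2002);
arXiv:math/0206049.

\bibitem[DM3]{DM3} J. Donin, A. Mudrov, \emph{Quantum coadjoint orbits of $GL(n)$
and generalized Verma modules}, arXiv:math/0212318.

\bibitem[FRT]{FRT} L. Faddeev, N. Reshetikhin, L. Takhtajan, \emph{Quantization of
Lie groups and Lie algebras}, Leningrad Math. J. {\bf 1} (1990) 193--225.

\bibitem[IOP]{IOP} A. Isaev, O. Ogievetsky, P. Pyatov, \emph{Generalized
Cayley-Hamilton-Newton identities}, arXiv:math/9809047.

\bibitem[J]{J} M. Jimbo, \emph{A $q$-analogue of $U(gl(N+1))$, Hecke algebra, and
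the Yang-Baxter equation}, Lett. Math. Phys. {\bf 11} (1986) 247--252.

\bibitem[KSS]{KSS} P. Kulish, R. Sasaki, C. Schwiebert, \emph{Constant solutions of
reflection equations and quantum groups}, J. Math. Phys. {\bf 34} (1993) 286--304.

\bibitem[Mj]{Mj} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge
University Press, 1995.

\bibitem[M1]{M1} A. Mudrov, \emph{Characters of $\U_q(gl(n))$-reflection equation
algebra}, Lett. Math. Phys. {\bf 60} (2002) 283--291.

\bibitem[M2]{M2} A. Mudrov, \emph{Quantum conjugacy classes of simple matrix
groups}, arXiv:math/0412538.

\bibitem[NDS]{NDS} M. Noumi, M. Dijkhuizen, T. Sugitani, \emph{Multivariable
Askey-Wilson polynomials and quantum complex Grassmannians}, arXiv:q-alg/9603014.

\bibitem[O]{O} T. Oshima, \emph{Annihilators of generalized Verma modules of the
scalar type for classical Lie algebras}, preprint UTMS 2001--29, University of
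Tokyo.

\bibitem[PP]{PP} A. Perelomov, V. Popov, \emph{Casimir operators for $U(n)$ and
$SU(n)$}, Soviet J. Nucl. Phys. {\bf 3} (1966) 676--680.

\bibitem[SW]{SW} Y. Shen, W. Wang, \emph{$\imath$Schur duality and Kazhdan-Lusztig
basis expanded}, arXiv:2108.00630.
\end{thebibliography}
\end{document}
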